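\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\U{\mathbf U}
\def\P{\mathbf P}
\def\g{\mathfrak g}
\def\p{\partial}
\def\uy{\underline{y}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pair}[1]{\langle #1 \rangle}

\title{The Yang--Mills inverse problem in the temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Lassas, Oksanen and Paternain that a Yang--Mills connection on a causal diamond in $\R^{1+3}$ is determined, up to gauge, by active measurements near the axis. The proof stays in the temporal gauge and lets three geometric optics solutions with a common polarization interact. The interaction is computed by hand in a few lines, and neither microlocal analysis nor the structure theory of compact Lie groups is needed.
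\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary and self-contained proof of the main theorem of \cite{CLOP2}. The theorem says that an observer who can create currents and measure the gauge field in a thin cylinder can find the field in the whole causal diamond around the cylinder.

Let $G$ be a compact connected matrix Lie group, and fix an $\Ad$-invariant inner product $(\cdot,\cdot)$ on its Lie algebra $\g$. Points and vectors of $\R^{1+3}$ are written $x=(x^0,x')=(t,x')$, and indices are raised and lowered with the Minkowski product $\pair{\xi,\eta}=-\xi^0\eta^0+\xi'\cdot\eta'$. Greek indices run over $0,\dots,3$, the indices $a,j$ run over $1,2,3$, and both kinds are summed when repeated. The letters $k,l,m$ label waves and are not summed.

\subsection{Yang--Mills equations}

A connection is a $\g$-valued 1-form $V=V_\alpha dx^\alpha$. Its covariant derivative, its curvature and its \emph{current} $J(V)=d_V^*F_V$ are given by
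\[
D^V_\alpha=\p_\alpha+[V_\alpha,\cdot\,],\qquad
F_{\alpha\beta}=\p_\alpha V_\beta-\p_\beta V_\alpha+[V_\alpha,V_\beta],\qquad
J_\beta(V)=-D^{V,\alpha}F_{\alpha\beta}.
\]
The Yang--Mills equations are $J(V)=0$. A $G$-valued function $U$ acts on connections by $U\cdot V=U^{-1}dU+U^{-1}VU$. For $U$ and $V$ of class $C^3$ we have
\begin{equation}\label{basic}
J(U\cdot V)=U^{-1}J(V)U,\qquad D^{V,\beta}J_\beta(V)=0,
\end{equation}
the latter because $D^{V,\beta}D^{V,\alpha}F_{\alpha\beta}=\frac12[F^{\beta\alpha},F_{\alpha\beta}]=0$.

\subsection{Main result}

Fix $0<\epsilon_0<1$. The diamond, its lower boundary and the observation set are
\begin{gather*}
\D=\{|t|+|x'|\le1\},\qquad \p^-\D=\{x\in\D:|x'|=t+1\},\\
\mho=\{x\in\operatorname{int}\D:|x'|<\epsilon_0\}.
\end{gather*}
Let $p=(-1,0)$ and $G^0(\D,p)=\{U\in C^\infty(\D;G):U(p)=\id\}$. We write $A\sim B$ in $\D$, respectively near $\p^-\D$, if $B=U\cdot A$ holds there for some $U\in G^0(\D,p)$. The data set of a smooth solution $A$ of the Yang--Mills equations in $\D$ is
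\[
\mathcal D_A=\{V|_\mho: V\in C^3(\D;T^*\D\otimes\g),\ J(V)=0\text{ in }\D\setminus\mho,\ V\sim A\text{ near }\p^-\D\}.
\]

\begin{theorem}[Chen, Lassas, Oksanen and Paternain]\label{th_main}
Let $A$ and $B$ be smooth connections on $\D$ with $J(A)=J(B)=0$. Then $\mathcal D_A=\mathcal D_B$ if and only if $A\sim B$ in $\D$.
\end{theorem}

The ``if'' part holds because $G^0(\D,p)$ is a group. For the converse we will use only the inclusion $\mathcal D_A\subset\mathcal D_B$.

\begin{remark}
We take the definition of $\mathcal D_A$ literally, so currents must vanish on all of $\p\mho$, including the top of the cylinder. One may also allow currents supported in $\overline\mho$, as in \cite{CLOP4}. Theorem \ref{th_main} implies its analogue for these larger data sets, since $V|_\mho$ shows whether $J(V)$ vanishes on $\p\mho$. The currents used below have compact support in $\mho$. Arranging this is the only purpose of Appendix \ref{app} and of the two auxiliary waves in Lemma \ref{lem_incoming}.
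\end{remark}

\subsection{Outline of the proof of Theorem \ref{th_main}}

In the temporal gauge the Yang--Mills equations become a semilinear symmetric hyperbolic system. The data set tells us how the solution in $\mho$ responds when the electric field is perturbed inside $\mho$ at one instant. We use such perturbations to send three high frequency waves to a point $y\notin\mho$, where they generate a fourth wave that returns to $\mho$.

Two choices make the interaction easy to compute. All three waves have the same polarization, orthogonal to all the frequencies, and this removes every term but one. The frequencies are the three terms of a second difference along a parabola on the light cone, and this turns the remaining coefficients into the constants $0$, $-3$ and $3$.

The returning wave carries the adjoint parallel transport along a broken light ray. An explicit gauge transformation then makes $A-B$ take values in the centre of $\g$. What is left is a Maxwell field, and Holmgren's theorem applies to it.

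\subsection{Discussion and comparison with previous literature}

The proof in \cite{CLOP2} constructs a source-to-solution map by passing between the temporal gauge and a relative Lorenz gauge. It analyzes the interaction with conormal and intersecting Lagrangian distributions, and its central symbol formula, in which divergent terms cancel, is checked by computer algebra. It then uses the root space decomposition, the structure theorem for compact groups, and the inversion of the broken light ray transform from \cite{CLOP1}. The sequels \cite{CLOP3,CLOP4} build on the same microlocal scheme, and we know of no other proof.

The present proof uses none of these ingredients as an input. It relies only on textbook facts: energy estimates, the implicit function and open mapping theorems, the Fredholm alternative, Borel's lemma and Holmgren's theorem.

Many of the ideas are nevertheless borrowed. Multiple linearization is due to Kurylev, Lassas and Uhlmann \cite{KLU}. Three nearly parallel incoming waves, the broken light ray transform, and the construction of the gauge from parallel transports come from \cite{CLOP1,CLOP2}. From \cite{CLOP2} we also take the use of the base point $p$ in Lemma \ref{lem_gauge}, the role of the commutators $[b,[b,c]]$, and the use of Holmgren's theorem for the centre.

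Feizmohammadi and Oksanen \cite{FO} replaced microlocal analysis by geometric optics for a scalar cubic wave equation, and theirs is the closest earlier method. The expansions themselves go back to Lax \cite{Lax}. The temporal gauge Cauchy problem and its first order form are classical, see \cite{EM,Friedrich}. Solving the Gauss law with control of supports is a standard step in gluing constructions, see \cite{OT}. Finally, our choice of polarization is suggested by dimensional reduction: it is familiar in physics that a component of the gauge field orthogonal to all momenta scatters like a scalar field.

\subsection{Outline of the paper}

Section \ref{sec_pt} derives Theorem \ref{th_main} from Proposition \ref{prop_main}, a statement about parallel transport. Section \ref{sec_gauge} treats the temporal gauge, and Section \ref{sec_map} extracts a trilinear map from the data. Section \ref{sec_go} constructs the waves, and Section \ref{sec_proof} proves Proposition \ref{prop_main}. Appendix \ref{app} contains a lemma on the Gauss law.

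\section{Parallel transport}\label{sec_pt}

Let $\gamma:[0,1]\to\R^{1+3}$ be the line segment from $x$ to $y$. We set $\U^A_{y\gets x}=U(1)$, where $\dot U+A(\dot\gamma)U=0$ and $U(0)=\id$. The map $\P^A_{y\gets x}=\Ad(\U^A_{y\gets x})$ is the solution operator of $\dot b+[A(\dot\gamma),b]=0$. It preserves brackets and fixes the centre of $\g$ pointwise.

Each $y\in\D$ is reached by a light ray from the point $\uy=(y^0-|y'|,0)\in\D$ on the axis. Let
\[
\mathbb S=\{(y,z): y\in\operatorname{int}\D,\ |y'|>\epsilon_0,\ z\in\mho,\ z-y\text{ is lightlike and future pointing}\}.
\]
Sections \ref{sec_gauge}--\ref{sec_proof} are devoted to the following result.

\begin{proposition}\label{prop_main}
Let $A$ and $B$ be as in Theorem \ref{th_main}, with $\mathcal D_A\subset\mathcal D_B$. After acting on each of them by an element of $G^0(\D,p)$, we have $A=B$ in $\mho$ and
\begin{equation}\label{broken}
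\P^A_{z\gets y}\P^A_{y\gets\uy}=\P^B_{z\gets y}\P^B_{y\gets\uy},\qquad (y,z)\in\mathbb S.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_main}]
Take $A$ and $B$ as in the conclusion of Proposition \ref{prop_main}, and put $U(y)=\U^A_{y\gets\uy}\U^B_{\uy\gets y}$. This function is smooth on $\D$ away from the axis and equals $\id$ on $\overline\mho$, so $U\in G^0(\D,p)$. Replace $A$ by $U\cdot A$. Since $\U^{U\cdot A}_{y\gets x}=U(y)^{-1}\U^A_{y\gets x}U(x)$, the conclusion of Proposition \ref{prop_main} still holds, and now $\U^A_{y\gets\uy}=\U^B_{y\gets\uy}$. Hence
\[
\P^A_{z\gets y}=\P^B_{z\gets y},\qquad (y,z)\in\mathbb S.
\]
Let $\eta=z-y$. The derivative of $\P^A_{z\gets y+r\eta}$ at $r=0$ is $\P^A_{z\gets y}\ad(A_y(\eta))$, so $Z=A-B$ satisfies $\ad(Z_y(\eta))=0$. For fixed $y$ the admissible vectors $\eta$ form an open subset of the light cone containing $(|y'|,-y')$, and thus they span $\R^{1+3}$. By continuity, $Z$ takes values in the centre of $\g$ on all of $\D$.

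It follows that $0=J_\beta(A)-J_\beta(B)=-\p^\alpha(dZ)_{\alpha\beta}$. As $dZ$ is also closed, each of its components $w$ solves $\p^\alpha\p_\alpha w=0$, and $w=0$ in $\mho$. By Holmgren's theorem \cite[Theorem 8.6.5]{H1}, a solution that vanishes on one side of a non-characteristic hypersurface vanishes near it. Suppose that $w\ne0$, and let $\varrho=|x'|+(t^2+\delta^2)^{1/2}$. For small $\delta>0$ the minimum of $\varrho$ on $\supp w$ is less than $1$, so it is attained at a point of $\operatorname{int}\D\setminus\mho$. There $|\p_t\varrho|<|\nabla_{x'}\varrho|$, which contradicts Holmgren's theorem.

Thus $dZ=0$, and $Z=d\phi$ for a smooth function $\phi$ on $\D$ with values in the centre and $\phi(p)=0$. Then $e^\phi\in G^0(\D,p)$ and $e^\phi\cdot B=B+d\phi=A$.
\end{proof}

\section{Temporal gauge}\label{sec_gauge}

\subsection{Reduced equations}

A connection $V$ is \emph{temporal} if $V_0=0$. In that case $E_j=F_{0j}$ and $M_{aj}=F_{aj}$ satisfy, with $J=J(V)$,
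\begin{equation}\label{system}
\p_tV_j=E_j,\qquad \p_tE_j=D^V_aM_{aj}+J_j,\qquad \p_tM_{aj}=D^V_aE_j-D^V_jE_a.
\end{equation}
The remaining component of the current and the conservation law in \eqref{basic} read
\begin{equation}\label{gauss}
J_0=D^V_a\p_tV_a,\qquad \p_tJ_0=D^V_jJ_j.
\end{equation}

We view \eqref{system} as a system for $(V_j,E_j,M_{aj})$, with $M$ antisymmetric. Its principal part $\p_t+S^a\p_a$ is $\p_t$ on $V$ and the Maxwell operator on $(E,M)$. So the matrices $S^a$ are constant and symmetric, and $S^a\theta_a$ has eigenvalues $0,\pm1$ when $|\theta|=1$. The other terms are polynomials of degree at most two in the unknowns.

The difference $u$ of two $C^1$ solutions with the same $J_j$ therefore satisfies $|\p_tu+S^a\p_au|\le C|u|$ on compact sets. Integration by parts gives
\[
\frac{d}{dt}\int_{|x'-x_*'|<r-t}|u|^2\,dx'\le 2C\int_{|x'-x_*'|<r-t}|u|^2\,dx'.
\]
Hence $u$ vanishes in a solid light cone if it vanishes on the base, and the same holds with time reversed. We refer to this as \emph{uniqueness in cones}. Extending $u$ by zero from $\D$ to the cone $\{t\ge-1,\ |x'|\le1-t\}$, we obtain:

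\begin{lemma}\label{lem_unique}
Two temporal $C^2$ connections on $\D$ that have the same current and agree near $\p^-\D$ are equal.
\end{lemma}

\subsection{Gauge fixing}

Given a smooth connection $A$ on $\D$, let
\[
U(t,x')=\U^A_{(t,x')\gets(0,x')}\U^A_{(0,x')\gets(0,0)}\U^A_{(0,0)\gets p}.
\]
Then $U\in G^0(\D,p)$, and replacing $A$ by $U\cdot A$ achieves
\begin{equation}\label{normal}
A_0=0,\qquad x^jA_j(0,x')=0.
\end{equation}
This does not change the data set. \emph{From now on $A$ and $B$ are as in Theorem \ref{th_main}, both satisfy \eqref{normal}, and $\mathcal D_A\subset\mathcal D_B$.}

\begin{lemma}\label{lem_gauge}
We have $A=B$ in $\mho$. More generally, let $V^A$ and $V^B$ be temporal $C^3$ connections on $\D$ that equal $A$ and $B$, respectively, near $\p^-\D$. If they have the same current $J$, and $J=0$ in $\D\setminus\mho$, then $V^A=V^B$ in $\mho$.
\end{lemma}

\begin{proof}
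Since $V^A|_\mho\in\mathcal D_A\subset\mathcal D_B$, there are a $C^3$ connection $V$ and $U\in G^0(\D,p)$ such that $V=V^A$ in $\mho$, $J(V)=J$ in $\D$, and $U\cdot V=B$ near $\p^-\D$. Solve $\p_tH=-(U\cdot V)_0H$ with $H=\id$ on $\p^-\D$. The coefficient vanishes near $\p^-\D$, so $H=\id$ there and $H$ is $C^3$.

Put $h=UH$. Then $h\cdot V$ is a temporal $C^2$ connection that equals $B$ near $\p^-\D$ and has current $h^{-1}Jh$. In $\mho$ both $V$ and $h\cdot V$ are temporal, so $\p_th=0$ in $\mho$. In particular $h=h(p)=\id$ on the axis.

Take first $V^A=A$ and $J=0$. Lemma \ref{lem_unique} gives $h\cdot V=B$, so $h\cdot A=B$ in $\mho$. By \eqref{normal}, $x^j\p_jh(0,x')=0$ for $|x'|<\epsilon_0$. Thus $h=\id$ and $A=B$ in $\mho$.

In the general case we now have $h\cdot A=A$, that is $dh=hA-Ah$, in the connected set $\mho\cap\{t<|x'|-1+\delta\}$ for some $\delta>0$. Along any curve this is a linear ordinary differential equation solved by $\id$. Hence $h=\id$ in that set, and so in $\mho$. Therefore $h\cdot V$ has current $J$, and Lemma \ref{lem_unique} gives $h\cdot V=V^B$. In $\mho$ this says $V^A=V^B$.
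\end{proof}

\subsection{Direct problem}

We extend $A$ and $B$ to smooth, compactly supported temporal connections on $\R^{1+3}$, and abbreviate $D=D^A$. For $t_0\in(-1,1)$ we look for a temporal $W$ on $[-1,1]\times\R^3$ such that
\begin{equation}\label{cauchy}
J_j(A+W)=J_j(A),\qquad W|_{t=t_0}=0,\qquad \p_tW_j|_{t=t_0}=f_j.
\end{equation}

\begin{lemma}\label{lem_direct}
For small $f\in H^5(\R^3;\g^3)$, problem \eqref{cauchy} has a unique $C^3$ solution $W=W^A(f)$. It depends smoothly on $f$ in the $C^3$ norm, and it vanishes where $\dist(x',\supp f)>|t-t_0|$.
\end{lemma}

\begin{proof}
Subtracting the system \eqref{system} for $A$ from that for $V=A+W$ gives
\begin{equation}\label{first_order}
\mathcal Hu=q(u,u),\qquad u|_{t=t_0}=(0,f,0),
\end{equation}
where $q$ is bilinear with constant coefficients, $\mathcal H=\p_t+S^a\p_a+\mathcal R$, and the matrix $\mathcal R$ is bounded with all its derivatives. The operator $S^a\p_a$ generates a unitary group on each $H^n(\R^3)$. So the Cauchy problem for $\mathcal H$ is uniquely solvable, with
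\begin{equation}\label{energy}
\sup_t\|u\|_{H^n}\le C_n\big(\|u|_{t=t_0}\|_{H^n}+\sup_t\|\mathcal Hu\|_{H^n}\big).
\end{equation}
Since $C([-1,1];H^5)$ is a Banach algebra, the implicit function theorem gives a solution of \eqref{first_order} in this space, depending smoothly on $f$. The equation yields $\p_t^nu\in C([-1,1];H^{5-n})$ for $n\le3$, so $u$ is $C^3$.

By the first and third equations in \eqref{system}, the difference between $M_{aj}$ and the curvature $F_{aj}$ of $V$ is independent of $t$. It vanishes at $t_0$, so the first component of $u$ solves \eqref{cauchy}. The remaining claims follow from uniqueness in cones.
\end{proof}

\section{The solution map and its linearization}\label{sec_map}

Fix $-1<t_0<t_1<1$ and a closed cube $K=[-\rho,\rho]^3$ with $[t_0,t_1]\times K\subset\mho$. On functions of $x'$, the divergence $D_af_a$ is taken with the connection at time $t_0$. On $K$ it is the same for $A$ and $B$, by Lemma \ref{lem_gauge}.

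\begin{proposition}\label{prop_map}
If $f\in H^5$ is small, $\supp f\subset K$ and $D_af_a=0$, then $W^A(f)=W^B(f)$ in $\mho\cap\{t\ge t_0\}$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that $\Sigma=\{t_0-\delta\le t\le t_0,\ \dist(x',K)\le\delta\}$ lies in $\mho$. Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le t_0-\delta$ and $\chi=1$ for $t\ge t_0$. We check the hypotheses of Lemma \ref{lem_gauge} for
\[
V^A=A+\chi W^A(f),\qquad V^B=B+\chi W^B(f).
\]
The two perturbations are supported in the causal future of $\Sigma$, so they vanish near $\p^-\D$.

For $t_0-\delta\le t\le t_0$, the solution $W^A(f)$ is supported in $\Sigma$, near which $A=B$. By uniqueness in cones it equals $W^B(f)$ at these times. Hence in $\D\cap\{t\le t_0\}$ the two currents agree and vanish outside $\Sigma$.

In $\D\cap\{t\ge t_0\}$ each current has $J_j=0$, and so $\p_tJ_0=0$ by \eqref{gauss}. Every maximal vertical segment in this set starts on $\p^-\D$, where $J_0=0$, or at $t=t_0$, where $J_0=D_af_a=0$. Thus both currents vanish in this set.
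\end{proof}

Inserting $F^{A+W}_{\alpha\beta}=F^A_{\alpha\beta}+D_\alpha W_\beta-D_\beta W_\alpha+[W_\alpha,W_\beta]$ and $W_0=0$, we write the equation in \eqref{cauchy} as $LW=Q(W,W)+N(W,W,W)$, where
\begin{align*}
(LY)_j&=-D^\alpha D_\alpha Y_j+D_aD_jY_a-[Y_a,F^A_{aj}],\\
Q(X,Y)_j&=[D_aX_a,Y_j]+2[X_a,D_aY_j]-[X_a,D_jY_a],\\
N(X,Y,Z)_j&=[X_a,[Y_a,Z_j]].
\end{align*}
The equation $LY=g$ is equivalent to $\mathcal Hu=(0,g,0)$ for $u=(Y_j,\p_tY_j,D_aY_j-D_jY_a)$, so \eqref{energy} applies to it.

Let $\Lambda^A$ be the third derivative of $f\mapsto W^A(f)$ at $0$. It is a bounded trilinear map from $H^5$ to bounded continuous functions, and we extend it complex trilinearly. Differentiating \eqref{cauchy} gives $\Lambda^A(f_{(1)},f_{(2)},f_{(3)})=Y_{(123)}$, where
\begin{align}
LY_{(k)}&=0,\label{lin1}\\
LY_{(kl)}&=Q(Y_{(k)},Y_{(l)})+Q(Y_{(l)},Y_{(k)}),\label{lin2}\\
LY_{(123)}&=\sum_{\rm cyc}\big(Q(Y_{(kl)},Y_{(m)})+Q(Y_{(m)},Y_{(kl)})\big)+\sum_{\rm all}N(Y_{(k)},Y_{(l)},Y_{(m)}).\label{lin3}
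\end{align}
The sums run over the cyclic permutations, respectively all permutations, $(k,l,m)$ of $(1,2,3)$. At $t=t_0$ the Cauchy data of $Y_{(k)}$ are $(0,f_{(k)})$, and those of $Y_{(kl)}$ and $Y_{(123)}$ vanish.

The support and divergence conditions in Proposition \ref{prop_map} are linear. Therefore
\begin{equation}\label{Lambda}
\Lambda^A(f_{(1)},f_{(2)},f_{(3)})=\Lambda^B(f_{(1)},f_{(2)},f_{(3)})\quad\text{in }\mho\cap\{t\ge t_0\}
\end{equation}
whenever the $f_{(k)}\in H^5$ are supported in $K$ and satisfy $D_af_{(k),a}=0$.

\section{Preliminaries on geometric optics}\label{sec_go}

We work on $[t_0,t_1]\times\R^3$ with a parameter $\lambda\to\infty$. A \emph{wave} of order $\mu$ and frequency $\xi\in\R^{1+3}$ is a formal series
\[
e_\xi\sum_{n\ge0}\lambda^{\mu-n}w_n,\qquad e_\xi(x)=e^{i\lambda\pair{\xi,\,x-(t_0,0)}},
\]
whose coefficients $w_n$ are smooth, take values in $\C^3\otimes\g$, and are supported in a common compact set. We call $w_0$ its \emph{amplitude}. Derivatives and brackets of waves are computed term by term.

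A family of functions supported in a fixed compact set is \emph{negligible} if each of its $C^n$ norms decays faster than every power of $\lambda$. By Borel's lemma \cite[Theorem 1.2.6]{H1}, every wave is the asymptotic expansion of a family of smooth functions with the same support, unique up to a negligible family. By \eqref{energy}, a solution of $LY=g$ is negligible if $g$ and the Cauchy data are. So formal solutions of the Cauchy problems \eqref{lin1}--\eqref{lin3} agree with the true ones up to negligible errors, and it is enough to compute formally.

We have $e_\xi^{-1}Le_\xi=\lambda^2\sigma(\xi)+i\lambda L_1+L$, where
\[
\sigma(\xi)w=\pair{\xi,\xi}w-(\xi'\cdot w)\xi',\qquad
(L_1w)_j=-2\xi^\alpha D_\alpha w_j+\xi_jD_aw_a+D_j(\xi'\cdot w).
\]
Write $w=w^\parallel+w^\perp$ for the parts parallel and orthogonal to $\xi'$. The matrix $\sigma(\xi)$ multiplies them by $-(\xi^0)^2$ and $\pair{\xi,\xi}$, respectively.

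\begin{lemma}\label{lem_wkb}
Let $g$ be a wave of order $\mu$, frequency $\xi$ and amplitude $g_0$, with $\xi^0\ne0$.
\begin{enumerate}
\item[(i)] If $\xi$ is not lightlike, then $LY=g$ is solved by a wave of order $\mu-2$, supported in $\supp g$, with amplitude $\sigma(\xi)^{-1}g_0$.
\item[(ii)] If $\xi$ is lightlike, then $LY=g$ is solved by a wave of order $\mu-1$. Its coefficients are found recursively: $w_n^\parallel$ is determined by $g$ and the earlier coefficients, while $w_n^\perp|_{t=t_0}$ can be prescribed freely in a fixed compact set. The amplitude satisfies
\[
w_0^\parallel=0,\qquad -2i\,\xi^\alpha D_\alpha w_0=g_0^\perp.
\]
The wave is supported on the future pointing rays parallel to $\xi$ that issue from the supports of $g$ and of the prescribed values.
\end{enumerate}
\end{lemma}

\begin{proof}
Coefficients with negative index are zero. In case (i) we solve $\sigma(\xi)w_n+iL_1w_{n-1}+Lw_{n-2}=g_n$ by inverting $\sigma(\xi)$. In case (ii) the equations are
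\[
\sigma(\xi)w_n+iL_1w_{n-1}+Lw_{n-2}=g_{n-1}.
\]
The parallel part of the $n$th equation gives $w_n^\parallel$. The orthogonal part of the next one is
\[
-2i\,\xi^\alpha D_\alpha w_n^\perp=(g_n-Lw_{n-1}-iL_1w_n^\parallel)^\perp,
\]
an ordinary differential equation along the lines parallel to $\xi$.
\end{proof}

To launch a wave from Cauchy data of the kind allowed in Proposition \ref{prop_map}, we add to it a wave moving in the opposite direction and a pure gauge term.

\begin{lemma}\label{lem_incoming}
Let $\xi$ be lightlike, let $\nu\in\R^3$ be orthogonal to $\xi'$, and let $\beta\in C^\infty(\R^3;\g)$ be supported in $K$. There is a formal solution $Y=Y^++Y^-+Y^0$ of $LY=0$, a sum of three waves of order $0$, such that:
\begin{enumerate}
\item[(a)] $Y^+$ has frequency $\xi$ and amplitude $\nu b$, where $\xi^\alpha D_\alpha b=0$ and $b|_{t=t_0}=\beta$;
\item[(b)] $Y^+$, $Y^-$ and $Y^0$ are supported on the lines through $\{t_0\}\times\supp\beta$ with directions $\xi$, $(-\xi^0,\xi')$ and $(1,0)$, respectively;
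\item[(c)] $Y|_{t=t_0}=0$, and the series $f=\p_tY|_{t=t_0}$ satisfies $D_af_a=0$ and depends on $A$ only through $A|_\mho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma Y=D_a\p_tY_a+[Y_a,\p_tA_a]$ be the linearization of $J_0$ at $A$. We take $Y^\pm$ from Lemma \ref{lem_wkb}(ii), with $g=0$, frequency $(\pm\xi^0,\xi')$ and coefficients $w_n^\pm$. For $Y^+$ we prescribe the values $\nu\beta$ for $n=0$ and $0$ for $n>0$. We also put
\[
Y^0_j=D_j\psi,\qquad \psi=e^{i\lambda\xi'\cdot x'}\sum_{n\ge0}\lambda^{-1-n}\psi_n(x'),\qquad \supp\psi_n\subset\supp\beta.
\]
This is an infinitesimal gauge transformation, and it is supported in $[t_0,t_1]\times K$, near which $J(A)=0$. So \eqref{basic} gives $LY^0=0$ and $\Gamma Y^0=0$.

The condition $Y|_{t=t_0}=0$ reads
\[
w^+_{n,j}+w^-_{n,j}+i\xi_j\psi_n+D_j\psi_{n-1}=0\quad\text{at }t=t_0.
\]
We satisfy it recursively, its parallel part by the choice of $\psi_n$ and its orthogonal part by the choice of $(w_n^-)^\perp|_{t=t_0}$. Then (a) and (b) hold. For $t$ near $t_0$ the construction uses $A$ only near $\{t_0\}\times K$, so $f$ depends only on $A|_\mho$.

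Linearizing \eqref{gauss} gives $\p_t\Gamma Y^\pm=D_j(LY^\pm)_j=0$ in $\mho$. Since $\xi^0\ne0$, the coefficients of $\Gamma Y^\pm$ vanish there one after another. Hence $D_af_a=\Gamma Y|_{t=t_0}=0$.
\end{proof}

\section{Proof of Proposition \ref{prop_main}}\label{sec_proof}

We know from Lemma \ref{lem_gauge} that $A=B$ in $\mho$, and it remains to prove \eqref{broken}. Fix $(y,z)\in\mathbb S$. Let $t_0$ and $t_1$ be the time coordinates of $\uy$ and $z$, and choose $K$ as in Section \ref{sec_map}.

\subsection{Three incoming waves}

The vectors $\xi=y-\uy$ and $\eta=z-y$ are lightlike and future pointing. They are not parallel, because $\mho$ is convex and $y\notin\mho$. So $\pair{\xi,\eta}<0$, and the orthogonal complement of $\xi$ and $\eta$ is a spacelike plane. In this plane choose a unit vector $\nu$ with $\nu^0=0$, and a vector $\omega$ orthogonal to $\nu$ with $\pair{\omega,\omega}=-2\pair{\xi,\eta}$. We identify vectors with zero time component with vectors in $\R^3$.

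For small $s>0$ set
\[
\xi_{(1)}=\xi+s\omega+s^2\eta,\qquad \xi_{(2)}=\xi-s\omega+s^2\eta,\qquad \xi_{(3)}=-2\xi.
\]
These vectors are lightlike and orthogonal to $\nu$. Writing $\kappa=s^2\pair{\xi,\eta}\ne0$, we have
\begin{equation}\label{kinematics}
\begin{gathered}
\xi_{(1)}+\xi_{(2)}+\xi_{(3)}=2s^2\eta,\\
\pair{\xi_{(1)},\xi_{(2)}}=4\kappa,\qquad
\pair{\xi_{(1)},\xi_{(3)}}=\pair{\xi_{(2)},\xi_{(3)}}=-2\kappa.
\end{gathered}
\end{equation}
For $k\ne l$ the sum $\xi_{(k)}+\xi_{(l)}$ is not lightlike. It is close to $2\xi$ or to $-\xi$, so its time component is not zero. The line $y+\R\xi_{(k)}$ meets $\{t=t_0\}$ at a point $x_k$, and $x_k\to\uy$ as $s\to0$. In particular $x_k'$ is in the interior of $K$.

Take $c_1,c_2,c_3\in\g$ and smooth functions $\phi_k\ge0$ on $\R^3$, supported near $x_k'$, with $\phi_k(x_k')>0$. Apply Lemma \ref{lem_incoming} to $\xi_{(k)}$, $\nu$ and $\beta=\phi_kc_k$, and call the results $Y_{(k)}$, $b_k$ and $f_{(k)}$. By part (c), the $f_{(k)}$ are the same for $A$ and $B$.

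The auxiliary waves do not interact. Indeed, $Y_{(k)}$ is supported near three segments issuing from $x_k$, and all three project into the line $y'+\R\xi_{(k)}'$ in $\R^3$. The lines $\R\xi_{(k)}$ are distinct and close to $\R\xi$, so these projected lines are distinct and meet only at $y'$. The segment of $Y^+_{(k)}$ lies over $y'$ at the point $y$, that of $Y^0_{(k)}$ stays over $x_k'\ne y'$, and that of $Y^-_{(k)}$ moves away from $y'$.

So, if the supports of the $\phi_k$ are small enough and $k\ne l$, the supports of $Y^-_{(k)}$ and $Y^0_{(k)}$ miss that of $Y_{(l)}$. Only the waves $Y^+_{(k)}$ contribute to the right-hand sides of \eqref{lin2} and \eqref{lin3}, and their products are supported near $y$.

\subsection{Amplitudes of interacting waves}

Let $X$ and $Y$ be waves with frequencies $\theta$ and $\zeta$ and amplitudes $vb$ and $wc$, where $v,w$ are constant vectors and $b,c$ are $\g$-valued. By the definition of $Q$, the wave $Q(X,Y)$ has order one more than the sum of their orders, and amplitude
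\begin{equation}\label{vertex}
i\big(((\theta'+2\zeta')\cdot v)\,w-(v\cdot w)\,\zeta'\big)[b,c].
\end{equation}

For $v=w=\nu$ only the second term survives. Thus the right-hand side of \eqref{lin2} has order $1$, frequency $\theta=\xi_{(k)}+\xi_{(l)}$ and amplitude $i(\xi_{(k)}'-\xi_{(l)}')[b_k,b_l]$. Lemma \ref{lem_wkb}(i) gives a solution supported near $y$, hence with zero Cauchy data. So $Y_{(kl)}$ is a wave of order $-1$, and its amplitude is $iv_{kl}[b_k,b_l]$ with
\[
v_{kl}=\frac{\xi_{(k)}-\xi_{(l)}}{2\pair{\xi_{(k)},\xi_{(l)}}}+\tau\theta,
\]
where $\tau\in\R$ is chosen to make the time component vanish. To check this, note that $\sigma(\theta)v$ is the spatial part of $\pair{\theta,\theta}v-\pair{\theta,v}\theta$ when $v^0=0$. The latter map kills $\theta$ and multiplies $\xi_{(k)}-\xi_{(l)}$ by $\pair{\theta,\theta}=2\pair{\xi_{(k)},\xi_{(l)}}$.

The right-hand side of \eqref{lin3} is now a wave of order $0$ and frequency $2s^2\eta$, supported near $y$. We compute its amplitude $g_0$. The cubic terms contribute $\nu\sum_{\rm all}[b_k,[b_l,b_m]]$, which is zero by antisymmetry in $l$ and $m$. The terms $Q(Y_{(m)},Y_{(kl)})$ contribute nothing by \eqref{vertex}, since $\nu$ is orthogonal to all the frequencies and to $v_{kl}$. The term $Q(Y_{(kl)},Y_{(m)})$ contributes
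\[
-\pair{\theta+2\xi_{(m)},v_{kl}}\,\nu\,[[b_k,b_l],b_m].
\]
Here $\tau$ drops out, because $\pair{\theta+2\xi_{(m)},\theta}=\pair{\theta+\xi_{(m)},\theta+\xi_{(m)}}=0$. Hence
\[
g_0=-\nu\sum_{\rm cyc}\frac{\pair{\xi_{(m)},\xi_{(k)}-\xi_{(l)}}}{\pair{\xi_{(k)},\xi_{(l)}}}\,[[b_k,b_l],b_m].
\]
By \eqref{kinematics}, the fractions for $(k,l,m)=(1,2,3)$, $(2,3,1)$ and $(3,1,2)$ are $0$, $-3$ and $3$. We conclude that
\[
g_0=-3\nu\,T(b_1,b_2,b_3),\qquad T(b_1,b_2,b_3)=[b_1,[b_2,b_3]]+[b_2,[b_1,b_3]].
\]

Apply Lemma \ref{lem_wkb}(ii) with zero prescribed values. The resulting wave vanishes near $t=t_0$, so it is the expansion of $Y_{(123)}$. It has order $-1$, and its amplitude solves $4is^2\,\eta^\alpha D_\alpha w_0=3\nu\,T(b_1,b_2,b_3)$. Integrating along the ray through $y$ and $z$ gives
\begin{equation}\label{signal}
\lim_{\lambda\to\infty}\lambda Y_{(123)}(z)=\frac{3\nu}{4is^2}\int\P^A_{z\gets y+r\eta}\,T(b_1,b_2,b_3)(y+r\eta)\,dr,
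\end{equation}
where the integrand is supported near $r=0$.

\subsection{Recovery of the parallel transport}

Realize the series $f_{(k)}$ as smooth families supported in $K$. Their $H^5$ norms grow polynomially in $\lambda$, and $D_af_{(k),a}$ is negligible. By Lemma \ref{lem_gauss} in Appendix \ref{app}, corrections that decay faster than every power of $\lambda$ in $H^5$ make them satisfy the hypotheses of \eqref{Lambda} exactly. As $\Lambda^A$ and $\Lambda^B$ are bounded, the corrections do not affect the limit \eqref{signal}. So this limit is the same for $A$ and $B$.

Extend $\phi_k$ from $\{t=t_0\}$ to be constant along the lines parallel to $\xi_{(k)}$. Then $b_k=\phi_k\tilde b_k$, where $\tilde b_k$ is smooth, does not depend on $\phi_k$, and has the value $\P^A_{y\gets x_k}c_k$ at $y$. Divide \eqref{signal} by $\int(\phi_1\phi_2\phi_3)(y+r\eta)\,dr>0$ and let $\supp\phi_k$ shrink to $x_k'$. It follows that
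\[
\P^A_{z\gets y}\,T(\P^A_{y\gets x_1}c_1,\P^A_{y\gets x_2}c_2,\P^A_{y\gets x_3}c_3)
\]
is unchanged when $A$ is replaced by $B$. Now let $s\to0$. Parallel transport preserves brackets, so the two sides of \eqref{broken} agree on $T(c_1,c_2,c_3)$ for all $c_1,c_2,c_3\in\g$.

They also agree on the centre of $\g$, and the centre and the values of $T$ together span $\g$. Indeed, if $c$ is orthogonal to all values of $T$, then for every $b\in\g$
\[
0=(T(b,b,c),c)=2([b,[b,c]],c)=-2|[b,c]|^2,
\]
so $c$ is central. This proves Proposition \ref{prop_main}. \qed

\appendix

\section{Correcting the Gauss law}\label{app}

The following lemma is proved by a covariant version of the usual argument for the compactly supported Poincar\'e lemma. For complex $f$ we apply it to the real and imaginary parts. Recall that $K=[-\rho,\rho]^3$ and that the connection is taken at time $t_0$.

\begin{lemma}\label{lem_gauss}
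There is $C>0$ such that for every $f\in C^\infty(\R^3;\g^3)$ supported in $K$ there is $\tilde f\in H^5(\R^3;\g^3)$, supported in $K$, with
\[
D_a\tilde f_a=0,\qquad \|f-\tilde f\|_{H^5}\le C\|D_af_a\|_{H^5}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the space of functions in $H^5(\R^3;\g)$ supported in $K$. Consider the divergence as a map from $\{v\in X^3:D_av_a\in X\}$, with the graph norm, to $X$. It is enough to show that its range is closed. The open mapping theorem then gives $v\in X^3$ with $D_av_a=D_af_a$ and $\|v\|_{H^5}\le C\|D_af_a\|_{H^5}$, and we take $\tilde f=f-v$.

Fix $\chi\in C_0^\infty(-\rho,\rho)$ with integral one, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. For $x\in\R^3$ and $k=1,2,3$ define
\begin{align*}
\Pi_kg(x)&=\chi(x^k)\int_{-\infty}^\infty\P^A_{x\gets x+r\mathbf e_k}\,g(x+r\mathbf e_k)\,dr,\\
R_kg(x)&=\int_{-\infty}^0\P^A_{x\gets x+r\mathbf e_k}\,(g-\Pi_kg)(x+r\mathbf e_k)\,dr.
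\end{align*}
In a parallel frame along a line in the direction $\mathbf e_k$, the function $g-\Pi_kg$ has integral zero and $R_kg$ is its primitive. Hence $\Pi_k$ and $R_k$ are bounded operators on $X$, and $D_kR_k=I-\Pi_k$. Therefore
\[
D_1R_1+D_2R_2\Pi_1+D_3R_3\Pi_2\Pi_1=I-\Pi_3\Pi_2\Pi_1.
\]
The operator $\Pi_3\Pi_2\Pi_1$ integrates in all three variables against a smooth kernel, so it is compact on $X$. By the Fredholm alternative, the range of the divergence contains a closed subspace of finite codimension in $X$. It is therefore closed.
\end{proof}

\end{document}
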